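\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage{ytableau}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ess}{{\mathcal Ess}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\wt}{{\tt wt}}
\newcommand{\supp}{{\tt supp}}
\newcommand{\RC}{{\tt RC}}
\newcommand{\id}{{\rm id}}
\newcommand{\bx}{{\sf x}}
\newcommand{\by}{{\sf y}}

\begin{document}
\pagestyle{plain}
\title{A greedy proof of the prism tableau rule for Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the prism tableau rule of A.~Weigandt--A.~Yong. Read from bottom to top, an $RC$-graph fills each colored rectangle greedily, and the result is its prism tableau. The argument needs no Gr\"obner geometry, simplicial complexes, local moves or lattices.
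\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The {\bf Schubert polynomials} $\{{\mathfrak S}_w:w\in S_n\}$ of A.~Lascoux--M.-P.~Sch\"utzenberger \cite{LS} are determined by
\[{\mathfrak S}_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}\quad\text{and}\quad
{\mathfrak S}_w=\partial_i{\mathfrak S}_{ws_i}\text{ \ whenever } w(i)<w(i+1).\]
Here $w_0=n\cdots 21$, $s_i$ is the transposition $(i,i+1)$, and $\partial_if=(f-s_if)/(x_i-x_{i+1})$. Their monomials are classically counted by $RC$-graphs \cite{BJS, BB, FS, FK}. A.~Weigandt--A.~Yong \cite{WY} showed that they are also counted by \emph{prism tableaux}, which are superimposed semistandard tableaux of rectangular shape.

The proof in \cite{WY} passes through a Gr\"obner degeneration of matrix Schubert varieties. A.~Weigandt \cite{Weigandt} later gave a combinatorial proof, and a generalization, using subword complexes and the lattice of alternating sign matrices. Both proofs send tableaux to $RC$-graphs and study the fibers of this map. We start from the other end:
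\begin{quotation}
Given an $RC$-graph, how does one write down its prism tableau?
\end{quotation}
The answer is to fill each rectangle from its southwest corner, always taking the largest label that the $RC$-graph offers. This recursion leaves no choices, so uniqueness is immediate. To see when it succeeds, one only has to watch a Young diagram grow.

\subsection{The main result}
The definitions are those of \cite{WY}. We use matrix coordinates; the $k$-th {\bf antidiagonal} consists of the boxes $(i,j)$ with $i+j-1=k$. For $w\in S_n$, let $\ell(w)$ be its number of inversions, and put
\[r_w(i,j)=\#\{t\leq i: w(t)\leq j\},\qquad D(w)=\{(i,j): w(i)>j,\ w^{-1}(j)>i\}.\]
The {\bf essential set} $\Ess(w)$ consists of those $(i,j)\in D(w)$ for which neither $(i+1,j)$ nor $(i,j+1)$ is in $D(w)$. Given $e=(i,j)\in\Ess(w)$ with $r=r_w(e)$, let $R_e$ be the rectangle occupying rows $r+1,\ldots,i$ and columns $1,\ldots,j-r$. It is nonempty because $e\in D(w)$.

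A {\bf prism tableau} $T$ for $w$ has positive integer labels, colored by $\Ess(w)$, subject to the following conditions for each color $e$:
\begin{itemize}
\item[(S1)] each box of $R_e$ has one label of color $e$, and no other box has any;
\item[(S2)] these labels weakly decrease from west to east in each row;
\item[(S3)] they strictly increase from north to south in each column; and
\item[(S4)] those in row $a$ are at most $a$.
\end{itemize}
Let $n_b$ count the antidiagonals on which the value $b$ occurs, in any color, and set $\wt(T)=\prod_b x_b^{n_b}$. Call $T$ {\bf minimal} if $\sum_b n_b=\ell(w)$. Write $b_c$ for a label of value $b$ and color $c$. An {\bf unstable triple} consists of three labels $b_c,b_d,b'_e$ on one antidiagonal, with $b<b'$, such that $T$ remains a prism tableau when $b_c$ is changed to $b'_c$. The minimal prism tableaux without unstable triples form the set ${\tt Prism}(w)$.

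\begin{theorem}[{\cite[Theorem~1.1]{WY}}]
\label{thm:main}
For every $w\in S_n$, \ ${\mathfrak S}_w=\sum_{T\in{\tt Prism}(w)}\wt(T)$.
\end{theorem}

\subsection{Organization}
Section~2 describes the greedy filling, and Section~3 deduces the theorem. Two textbook facts about permutations and $RC$-graphs are quoted along the way. In Section~4 we compare with earlier work, recall short proofs of those two facts, and apply the method to a conjecture from \cite{WY}.

\section{Main idea of the proof}

Write $[a,k]$ for the box in row $a$ and antidiagonal $k$, where $1\leq a\leq k$. A {\bf plus diagram} is a subset $\PP$ of the staircase $\{[a,k]:k<n\}$. Its elements are drawn as $+$'s, and $\wt(\PP)=\prod_{[a,k]\in\PP}x_a$. We read the rows of $\PP$ from bottom to top, and each row from left to right. The words \emph{earlier} and \emph{later} refer to this order.

The {\bf support} of a prism tableau $T$ (or of one of its colors) is
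\[\supp(T)=\{[b,k]:\text{the value $b$ occurs on antidiagonal $k$}\}.\]
This is a plus diagram. Indeed, $b\leq k$ by (S4), and the last antidiagonal meeting $R_e$ is $i+j-r-1$, where $i+j-r=\#(\{w(1),\ldots,w(i)\}\cup\{1,\ldots,j\})\leq n$. By definition, $\wt(T)=\wt(\supp(T))$, and $T$ is minimal if and only if $\#\supp(T)=\ell(w)$.

Fix $e=(i,j)\in\Ess(w)$ and let $r=r_w(e)$. The {\bf prerequisites} of a box $[a,k]$ with $a\leq i$ are
\[\text{its west neighbor $[a,k-1]$, if $k>a$,\quad and its south neighbor $[a+1,k+1]$, if $a<i$.}\]
Thus $R_e$ is the smallest set that contains its northeast corner $[r+1,j]$ and is closed under taking prerequisites.

Think of boxes as jobs and of $+$'s as time slots. A {\bf schedule} for $R_e$ in $\PP$ is a map $f:R_e\to\PP$ such that, for every box $\bx\in R_e$,
\begin{equation}
\label{eqn:schedule}
\begin{gathered}
\text{$f(\bx)$ is on the antidiagonal of $\bx$, and}\\
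\text{$f(\bx)$ is later than $f(\by)$ for each prerequisite $\by$ of $\bx$.}
\end{gathered}
\end{equation}
It is {\bf greedy} if each $f(\bx)$ is the earliest $+$ of $\PP$ satisfying (\ref{eqn:schedule}). Making $f(\bx)$ earlier cannot spoil (\ref{eqn:schedule}) at any other box. So a schedule fails to be greedy exactly when one of its values can be made earlier to give another schedule.

\begin{lemma}
\label{lemma:schedule}
Let $\PP$ be a plus diagram.
\begin{itemize}
\item[(I)] Labeling each box $\bx$ by the row of $f(\bx)$ identifies the schedules for $R_e$ in $\PP$ with the fillings of $R_e$ that satisfy {\rm (S2)--(S4)} and have support contained in $\PP$.
\item[(II)] If $R_e$ has a schedule in $\PP$, then it has exactly one greedy schedule in $\PP$.
\end{itemize}
\end{lemma}
\begin{proof}
(I): The box $[b,k]$ is later than $[b',k-1]$ if and only if $b\leq b'$, and later than $[b',k+1]$ if and only if $b<b'$. These are (S2) and (S3). Condition (S4) follows from them, since the southwest corner of $R_e$ is on antidiagonal $i$ and so receives a label at most $i$.

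(II): Make values earlier, one at a time, for as long as possible. As $\PP$ is finite, this ends at a greedy schedule. In a greedy schedule, $f(\bx)$ is determined by the values at the prerequisites of $\bx$. Hence $f$ is unique, by induction on the distance from the southwest corner.
\end{proof}

Under (I), making a value earlier means increasing a label.

\begin{example}
Take $w=42513$, as in \cite[Example~1.3]{WY}. The essential boxes $(1,3)$, $(3,1)$ and $(3,3)$ give a row, a column and a $2\times 2$ square. The greedy schedules in the diagram on the left produce the three colors on the right:
\ytableausetup{boxsize=1.2em,aligntableaux=center}
\[\PP=\left[\begin{matrix}+&+&+\\ +&\cdot&+\\ +&\cdot&\cdot\end{matrix}\right]
\qquad\longmapsto\qquad
{\color{blue}\begin{ytableau}1&1&1\end{ytableau}}\ ,\quad
{\color{Plum}\begin{ytableau}1\\2\\3\end{ytableau}}\ ,\quad
{\color{Rhodamine}\begin{ytableau}2&1\\3&2\end{ytableau}}\ .\]
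In reading order, the $+$'s are $[3,3],[2,2],[2,4],[1,1],[1,2],[1,3]$. The southwest box of the square takes $[3,3]$. Its two neighbors then take $[2,2]$ and $[2,4]$, and the last box takes $[1,3]$. The square has one other schedule, in which the northwest box waits for $[1,2]$. That choice creates an unstable triple on the second antidiagonal.\qed
\end{example}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{$RC$-graphs and Schubert polynomials}
Let $v\in S_n$ and $1\leq k<n$. If $k$ is to the left of $k+1$ in the one-line notation of $v$, let $\tau_kv=s_kv$ be the result of exchanging these two values; this increases the length by one. Otherwise let $\tau_kv=v$.

List the $+$'s of a plus diagram $\PP$ in reading order as $p_1,\ldots,p_m$, and let $k_t$ be the antidiagonal of $p_t$. Define
\begin{equation}
\label{eqn:reading}
v_0=\id,\qquad v_t=\tau_{k_t}v_{t-1},\qquad v_\PP=v_m.
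\end{equation}
The permutation $v_\PP$ is the {\bf Demazure product} of $\PP$. Clearly $\ell(v_\PP)\leq\#\PP$. The set of {\bf $RC$-graphs} for $w$ is
\[\RC(w)=\{\PP: v_\PP=w\text{ and }\#\PP=\ell(w)\}.\]
Equivalently, $\PP\in\RC(w)$ when $s_{k_m}\cdots s_{k_1}$ is a reduced expression for $w$.

Here are the two textbook facts; see Section~\ref{sec:classical} for their proofs.

\begin{fact}[\cite{BJS, FS}]
\label{fact:RC}
${\mathfrak S}_w=\sum_{\PP\in\RC(w)}\wt(\PP)$.
\end{fact}

\begin{fact}[{\cite[Lemma~3.10]{Fulton}, \cite[Theorem~2.1.5]{BjB}}]
\label{fact:rank}
Let $v,w\in S_n$. If $r_v(e)\leq r_w(e)$ for all $e\in\Ess(w)$, then $v=w$ or $\ell(v)>\ell(w)$.
\end{fact}

\subsection{Growing a Young diagram}
Keep $e=(i,j)\in\Ess(w)$ and $r=r_w(e)$. For $v\in S_n$, sort $v(1),\ldots,v(i)$ as $q_1<\cdots<q_i$, and set
\[Y_i(v)=\{[a,k]: a\leq i\text{ and }k<q_a\}.\]
This is the French Young diagram with $q_a-a$ boxes in row $a$. It is closed under taking prerequisites, and $Y_i(\id)=\emptyset$. Testing the northeast corner $[r+1,j]$ of $R_e$ gives
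\begin{equation}
\label{eqn:corner}
R_e\subseteq Y_i(v)\iff j<q_{r+1}\iff r_v(e)\leq r_w(e).
\end{equation}
Call a box in the first $i$ rows {\bf ready} if it is not in $Y_i(v)$ but all of its prerequisites are.

\begin{lemma}
\label{lemma:grow}
If antidiagonal $k$ has a ready box, then $Y_i(\tau_kv)$ is $Y_i(v)$ with that box added. Otherwise $Y_i(\tau_kv)=Y_i(v)$.
\end{lemma}
\begin{proof}
Let $Q=\{q_1,\ldots,q_i\}$. Only the first missing box $[a,q_a]$ of row $a$ can be ready. It is ready exactly when $a=i$ or $q_a+1<q_{a+1}$, that is, when $q_a+1\notin Q$. So antidiagonal $k$ has a ready box if and only if $k\in Q$ and $k+1\notin Q$. In that case $\tau_k$ replaces $k$ by $k+1$ in $Q$, which adds the box. If $k\notin Q$ and $k+1\in Q$, then $\tau_kv=v$. If $Q$ contains both values or neither, then $\tau_k$ does not change $Q$.
\end{proof}

\begin{proposition}
\label{prop:key}
$R_e$ has a schedule in $\PP$ if and only if $r_{v_\PP}(e)\leq r_w(e)$.
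\end{proposition}
\begin{proof}
By (\ref{eqn:corner}), the inequality says that $R_e\subseteq Y_i(v_\PP)$. Lemma~\ref{lemma:grow} describes each step of the chain
\[\emptyset=Y_i(v_0)\subseteq Y_i(v_1)\subseteq\cdots\subseteq Y_i(v_m)=Y_i(v_\PP).\]

($\Leftarrow$) If $\bx\in R_e$ is added at step $t$, put $f(\bx)=p_t$. Then $\bx$ is on antidiagonal $k_t$ and its prerequisites were added earlier. So $f$ is a schedule.

($\Rightarrow$) Let $f$ be a schedule. We show by induction on $t$ that $f(\bx)=p_t$ implies $\bx\in Y_i(v_t)$. By (\ref{eqn:schedule}) and induction, $\bx$ is on antidiagonal $k_t$ and its prerequisites lie in $Y_i(v_{t-1})$. So either $\bx\in Y_i(v_{t-1})$, or $\bx$ is ready and is added at step $t$.
\end{proof}

\subsection{Conclusion of the proof}
Let $T$ be any prism tableau for $w$. By Lemma~\ref{lemma:schedule}(I), every $R_e$ has a schedule in $\supp(T)$. Proposition~\ref{prop:key} and Fact~\ref{fact:rank} give
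\begin{equation}
\label{eqn:bound}
\#\supp(T)\ \geq\ \ell(v_{\supp(T)})\ \geq\ \ell(w),
\end{equation}
where the second inequality is strict unless $v_{\supp(T)}=w$. Hence $T$ is minimal if and only if $\supp(T)\in\RC(w)$.

Now fix $\PP\in\RC(w)$. By (\ref{eqn:bound}), a prism tableau whose support is contained in $\PP$ has support equal to $\PP$. So the prism tableaux with support $\PP$ are exactly the tuples $(f_e)_{e\in\Ess(w)}$, where $f_e$ is any schedule for $R_e$ in $\PP$.

\begin{claim}
\label{claim:triple}
Such a tableau $T$ has an unstable triple if and only if one of its schedules is not greedy.
\end{claim}
\begin{proof}
($\Rightarrow$) Let $b_c,b_d,b'_e$ be an unstable triple on antidiagonal $k$. The label $b'_e$ shows that $[b',k]\in\PP$. So changing $b_c$ to $b'_c$ gives another schedule in $\PP$, with one value earlier. Thus $f_c$ is not greedy.

($\Leftarrow$) If $f_c$ is not greedy, then some label $b_c$, say on antidiagonal $k$, can be increased to $b'_c$ to give a prism tableau $T'$ with support $\PP$. Since $[b',k]\in\supp(T')=\supp(T)$, the tableau $T$ has a label $b'_e$ on antidiagonal $k$. Since $[b,k]\in\supp(T)=\supp(T')$, it also has a label $b_d$ there besides the one we changed. These three labels form an unstable triple.
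\end{proof}

As $v_\PP=w$, each $R_e$ has a schedule in $\PP$ by Proposition~\ref{prop:key}, and so exactly one greedy schedule by Lemma~\ref{lemma:schedule}(II). By Claim~\ref{claim:triple}, exactly one element of ${\tt Prism}(w)$ has support $\PP$. Therefore
\[\supp:{\tt Prism}(w)\to\RC(w)\]
is a weight-preserving bijection, and Fact~\ref{fact:RC} gives Theorem~\ref{thm:main}.\qed

\section{Further discussion}

\subsection{Comparisons to the literature}
The support map, and the idea that the absence of unstable triples selects an extreme element of each fiber, are due to \cite{WY}. The proof there has three parts. The Gr\"obner basis theorem of A.~Knutson--E.~Miller \cite{KM:annals} expresses $RC$-graphs as overlays of biGrassmannian $RC$-graphs. The latter are matched with tableaux by means of \cite[Theorem~3.7]{BB} and \cite[Proposition~5.3]{KMY}. Finally, an analysis of long moves shows that each fiber is a lattice \cite[Theorem~3.6]{WY}.

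The closest earlier work is \cite{Weigandt}, which already removes the geometry. It obtains the overlay description from subword complexes and joins of Grassmannian permutations. It still passes between tableaux and Grassmannian $RC$-graphs, and still uses a lattice structure on the fibers.

In our proof, the individual colors are never converted to $RC$-graphs. Lemma~\ref{lemma:grow} and Proposition~\ref{prop:key} replace both the overlay description and the Grassmannian bijection, and do not invoke the subword property of Bruhat order. The recursion in Lemma~\ref{lemma:schedule}(II) replaces the lattice theorem, and it computes the inverse bijection as well. What remains is Facts~\ref{fact:RC} and~\ref{fact:rank}, forms of which both earlier proofs also assume.

Our tools have precedents. Lemma~\ref{lemma:grow} is the familiar action on Young diagrams by adding a box to a given diagonal; see S.~Fomin--C.~Greene \cite{FG}. The use of the Demazure product to detect subwords appears in \cite[Section~3]{KM:advances}. N.~Jia--E.~Miller \cite{JM} relate rank conditions to $RC$-graphs combinatorially in a different way, through antidiagonal chains. Starting each job as early as its prerequisites allow is a standard device in scheduling.

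\subsection{Details of the two classical facts}
\label{sec:classical}
Neither argument below is new. With them, our proof of Theorem~\ref{thm:main} starts from the definition of ${\mathfrak S}_w$.

\begin{proof}[Proof of Fact~\ref{fact:RC}]
We follow S.~Fomin--R.~Stanley \cite{FS}. The nilCoxeter algebra has basis $\{\theta_v:v\in S_n\}$, where $\theta_u\theta_v$ is $\theta_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$, and $0$ otherwise. Write $\theta_k=\theta_{s_k}$. Put $A_i(x)=(1+x\theta_{n-1})\cdots(1+x\theta_i)$, with $A_n(x)=1$. Expanding the product gives
\[F:=A_1(x_1)\cdots A_n(x_n)=\sum_w F_w\theta_w,\quad\text{where } F_w=\sum_{\PP\in\RC(w)}\wt(\PP).\]
The element $C_i(x,y)=A_i(x)A_i(y)$ is symmetric in $x$ and $y$. This is clear for $i=n-1$. For smaller $i$ it follows by descending induction: $\theta_i$ commutes with $A_{i+2}(y)=A_{i+1}(y)(1-y\theta_{i+1})$, so
\begin{align*}
C_i&=C_{i+1}\,(1-y\theta_{i+1})(1+x\theta_i)(1+y\theta_{i+1})(1+y\theta_i)\\
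&=C_{i+1}\,\bigl(1+(x+y)\theta_i+xy(\theta_i\theta_{i+1}-\theta_{i+1}\theta_i)\bigr).
\end{align*}
Now $B:=A_i(x_i)A_{i+1}(x_{i+1})$ equals $C_i(x_i,x_{i+1})(1-x_{i+1}\theta_i)$. Hence $\partial_iB=C_i(x_i,x_{i+1})\theta_i=B\theta_i$. Since $\theta_i$ commutes with the later factors of $F$, we get $\partial_iF=F\theta_i$. Thus $\partial_iF_{ws_i}=F_w$ whenever $w(i)<w(i+1)$. The only $RC$-graph for $w_0$ is the full staircase, so $F_{w_0}={\mathfrak S}_{w_0}$. Therefore $F_w={\mathfrak S}_w$ for all $w$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:rank}]
First we show that $r_v\leq r_w$ everywhere. If not, choose $(i,j)$ with $r_v(i,j)>r_w(i,j)$ so that $r_w(i,j)$ is least and, subject to this, $i+j$ is greatest. All rank functions agree when $i$ or $j$ is $0$ or $n$, so $0<i,j<n$. If $w(i)\leq j$, then $(i-1,j)$ would be a better choice. If $w(i+1)>j$, then $(i+1,j)$ would be. Hence $w(i)>j\geq w(i+1)$, and by symmetry $w^{-1}(j)>i\geq w^{-1}(j+1)$. So $(i,j)\in\Ess(w)$, contrary to the hypothesis.

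Next we show, by induction on $\ell(v)$, that $r_v\leq r_w$ implies the conclusion. If $v=\id$, then $r_w(i,i)=i$ for all $i$, so $w=\id$. Otherwise pick $i$ with $v(i)>v(i+1)$. For $z\in S_n$, let $z'$ be the shorter of $z$ and $zs_i$. Then $r_{z'}=r_z$ outside row $i$, and
\[r_{z'}(i,j)=\min\{r_z(i-1,j)+1,\ r_z(i+1,j)\}.\]
So $r_{v'}\leq r_{w'}$, and by induction $\ell(v)-1=\ell(v')\geq\ell(w')\geq\ell(w)-1$. Equality throughout forces $vs_i=v'=w'=ws_i$, that is, $v=w$.
\end{proof}

\subsection{Interior faces}
The following is not used above. For $e=(i,j)\in\Ess(w)$, let $u_e$ be the permutation whose only descent is at $i$ and for which $Y_i(u_e)=R_e$. This is the biGrassmannian permutation attached to $e$ in \cite{WY}. Conjecture~4.6 of \cite{WY} predicts that the plus diagram of each interior face of the Stanley--Reisner complex for $w$ is a union of such diagrams, one for each $u_e$. By \cite[Theorem~B]{KM:annals} and \cite[Theorem~3.7]{KM:advances}, the interior faces for $w$ are the complements of the diagrams $\PP$ with $v_\PP=w$. So the conjecture is the next statement, of which we know no earlier proof.

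\begin{proposition}
If $v_\PP=w$, then $\PP=\bigcup_{e\in\Ess(w)}\PP_e$ for some plus diagrams with $v_{\PP_e}=u_e$.
\end{proposition}
\begin{proof}
For $e=(i,j)$ and $v\in S_n$, let $g_e(v)$ be the unique permutation that has no descent outside position $i$ and satisfies $Y_i(g_e(v))=Y_i(v)\cap R_e$. Then $g_e(\id)=\id$ and $g_e(w)=u_e$. Since $R_e$ is closed under taking prerequisites, a box of $R_e$ is ready for $v$ if and only if it is ready for $g_e(v)$. So Lemma~\ref{lemma:grow} and its proof show that:
\begin{itemize}
\item[(a)] $g_e(\tau_kv)$ depends only on $k$ and $g_e(v)$; and
\item[(b)] $g_e(\tau_kv)$ is either $g_e(v)$ or $\tau_kg_e(v)$.
\end{itemize}
In the notation of (\ref{eqn:reading}), let $\PP_e=\{p_t: g_e(v_t)=\tau_{k_t}g_e(v_{t-1})\}$. By (b), $g_e(v_t)=g_e(v_{t-1})$ at all other steps. Hence $v_{\PP_e}=g_e(w)=u_e$.

It remains to place each $p_t$ in some $\PP_e$. Put $k=k_t$ and $z=s_kv_t$. As $k+1$ is to the left of $k$ in $v_t$, we have $\ell(z)=\ell(v_t)-1$, $\tau_kz=v_t$ and $v_{t-1}\in\{z,v_t\}$. The later steps of (\ref{eqn:reading}) that act nontrivially form a composite $\sigma$ of $\ell(w)-\ell(v_t)$ operators, with $\sigma v_t=w$. If $g_e(z)=g_e(v_t)$ for all $e$, then (a) gives $g_e(\sigma z)=u_e$ for all $e$, although $\ell(\sigma z)<\ell(w)$. This contradicts (\ref{eqn:corner}) and Fact~\ref{fact:rank}. So by (b), $g_e(v_t)=\tau_kg_e(z)$ for some $e$. Since $\tau_k^2=\tau_k$, we also have $g_e(v_t)=\tau_kg_e(v_t)$. Whether $v_{t-1}$ is $z$ or $v_t$, it follows that $p_t\in\PP_e$.
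\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} N.~Bergeron and S.~Billey, \emph{RC-graphs and Schubert polynomials}, Experiment. Math. {\bf 2} (1993), 257--269.

\bibitem{BJS} S.~Billey, W.~Jockusch and R.~Stanley, \emph{Some combinatorial properties of Schubert polynomials}, J. Algebraic Combin. {\bf 2} (1993), 345--374.

\bibitem{BjB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. {\bf 231}, Springer, 2005.

\bibitem{FG} S.~Fomin and C.~Greene, \emph{Noncommutative Schur functions and their applications}, Discrete Math. {\bf 193} (1998), 179--200.

\bibitem{FK} S.~Fomin and A.~N.~Kirillov, \emph{The Yang--Baxter equation, symmetric functions, and Schubert polynomials}, Discrete Math. {\bf 153} (1996), 123--143.

\bibitem{FS} S.~Fomin and R.~Stanley, \emph{Schubert polynomials and the nilCoxeter algebra}, Adv. Math. {\bf 103} (1994), 196--207.

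\bibitem{Fulton} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. {\bf 65} (1992), 381--420.

\bibitem{JM} N.~Jia and E.~Miller, \emph{Duality of antidiagonals and pipe dreams}, arXiv:0706.3031.

\bibitem{KM:advances} A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. {\bf 184} (2004), 161--176.

\bibitem{KM:annals} A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. (2) {\bf 161} (2005), 1245--1318.

\bibitem{KMY} A.~Knutson, E.~Miller and A.~Yong, \emph{Gr\"obner geometry of vertex decompositions and of flagged tableaux}, J. Reine Angew. Math. {\bf 630} (2009), 1--31.

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Polyn\^omes de Schubert}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 294} (1982), 447--450.

\bibitem{Weigandt} A.~Weigandt, \emph{Prism tableaux for alternating sign matrix varieties}, arXiv:1708.07236; extended abstract in S\'em. Lothar. Combin. {\bf 80B} (2018), Art.~52.

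\bibitem{WY} A.~Weigandt and A.~Yong, \emph{The prism tableau model for Schubert polynomials}, J. Combin. Theory Ser. A {\bf 154} (2018), 551--582. Numbering follows arXiv:1509.02545 (September 2015).

\end{thebibliography}

\end{document}
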